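\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\title[Solvable orthogonal representations]{Automorphy of solvable orthogonal representations in dimensions five and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

The strong Artin conjecture says that every continuous complex representation $\rho$ of the absolute Galois group of a number field $k$ is \emph{automorphic}: there should be an isobaric automorphic representation of $\mathrm{GL}(n)/k$ whose Satake class at almost every prime $v$ is that of $\rho(\Fr_v)$. This is open even when the image of $\rho$ is solvable. Cyclic descent often supplies a candidate, but at a prime which is inert in a step of degree $p$, it identifies only the $p$-th power of the Satake class. For solvable representations of orthogonal type, the conjecture has been known up to dimension $4$ since Ramakrishnan's paper \cite{Ra}. Here we treat dimensions $5$ and $7$, over any number field.

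\medskip

\noindent{\bf Theorem A} \, {\it Let $L/k$ be a solvable Galois extension of number fields such that
$$
\zeta_L(s)\neq 0 \quad \text{for all real } s \text{ with } 1/2<s<1. \leqno({\rm Z})
$$
Then every irreducible self-dual representation of $\Gal(L/k)$ of dimension $5$ or $7$ is automorphic, and corresponds to a cusp form.}

\medskip

Condition (Z) is a small part of the Riemann hypothesis for Dedekind zeta functions. Proofs of that hypothesis for all number fields have recently appeared in preprint form; see Liu \cite[Theorem 1.1]{Li}, which builds on work of OpenAI. Granting that theorem, all our results are unconditional. Since it is so recent, we keep (Z) as an explicit hypothesis, and we use nothing else from those preprints.

Together with the known cases of small dimension, Theorem A completes the solvable case for two groups of rank $2$.

\medskip

\noindent{\bf Corollary B} \, {\it Let $L/k$ be as in Theorem A. Then every homomorphism from $\Gal(L/k)$ to $\mathrm O_5(\C)\subset \mathrm{GL}_5(\C)$, or to $G_2(\C)\subset \mathrm{GL}_7(\C)$, is automorphic.}

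\medskip

The theorem also yields automorphic induction along non-normal extensions.

\medskip

\noindent{\bf Corollary C} \, {\it Let $L/k$ be as in Theorem A, let $K\subset L$ have degree $5$ or $7$ over $k$, and let $\chi$ be a quadratic character of $\Gal(L/K)$. Then $\Ind_K^k\chi$ is automorphic.}

\medskip

Thus for any cusp form $\Pi$ on $\mathrm{GL}(m)/k$, the Euler product $L(s,\Pi_K\otimes\chi)$, taken over the unramified primes, is a Rankin--Selberg product over $k$. It therefore continues meromorphically to $\C$, whether or not the formal base change $\Pi_K$ is automorphic.

Our last application concerns representations $\sigma$ with values in $\mathrm{GSp}_4(\C)$. Write $\bar\sigma$ for the composite with $\mathrm{GSp}_4(\C)\to\mathrm{SO}_5(\C)$, a map whose kernel is the group of scalars. If $\bar\sigma$ is solvable and irreducible, its image is an extension by $(\Z/2)^4$ of a group of order $5$, $10$ or $20$. Martin \cite{Ma} proved that $\sigma$ is automorphic in the first case. In the other two we obtain the projective form of the conjecture.

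\medskip

\noindent{\bf Corollary D} \, {\it Let $L/k$ be as in Theorem A, and let $\sigma$ be an Artin representation of $k$ with values in $\mathrm{GSp}_4(\C)$, such that $\bar\sigma$ is irreducible and factors through $\Gal(L/k)$. Then there is a cusp form on $\mathrm{GL}(4)/k$ whose Satake class at almost every $v$ is a scalar multiple of $\sigma(\Fr_v)$.}

\medskip

We do not determine these scalars, so we do not prove that $\sigma$ itself is automorphic.

\medskip

The solvable case of the strong Artin conjecture is due to Langlands \cite{La} and Tunnell \cite{Tu} in dimension $2$. In dimension $3$ it was recently completed by Wang \cite{Wa}, following Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS1}, Lapid, and Gan \cite{Ga}. These proofs, like those of \cite{Ra} and \cite{Ma}, remove the ambiguity in cyclic descent by a converse theorem or by a functorial lift special to small rank. The representations of Theorem A are all induced from characters of fields $K$ of degree $5$ or $7$, so their $L$-functions are entire by Hecke. Their automorphy follows from Arthur and Clozel \cite{AC} when $K/k$ is cyclic. The cases at issue are those in which the normal closure of $K/k$ has degree $10$, $20$, $14$, $21$ or $42$.

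The closest earlier work is that of Hernandez Juan, Goel and Liu; see \cite[Section 1 and Part IV]{Li} for an account. There the absence of real zeros is used to prove the holomorphy of solvable Artin $L$-functions, including all those of degree $5$, and Liu does this by cyclic descent and a one-sided comparison of Euler products. That strategy is not ours, and Proposition 2.1 below is a comparison of the same kind, which we prove in full in the form we need. Our contribution is to apply it to induced representations, for which holomorphy was never in question, and so to obtain non-normal automorphic induction.

\medskip

The proof goes as follows. After a twist, $\rho$ acts by signed permutation matrices of determinant $1$, and it becomes automorphic over a cyclic extension $E/k$ of degree dividing $n-1$ (section 3). We come down from $E$ in steps of prime degree, always choosing the descent $\pi$ with trivial central character (section 4). At an inert prime the Frobenius permutation has exactly one fixed point, so its trace under $\rho$ is $\pm1$. Every class which could be the Satake class of $\pi$ has a trace of absolute value at least $1$ (section 5). Hence the logarithm of $L(s,\pi\times\pi^\vee)/L(s,\rho\otimes\rho^\vee)$ has non-negative coefficients. Condition (Z) and the functional equation force these to vanish (section 2), and this singles out the right class.

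\bigskip

\section{Background: A Summary}

Let $F$ be a number field and $q_v$ the norm of a prime $v$ of $F$. Cusp forms are taken to be unitary. We write $A_v(\pi)$ for the Satake class of an isobaric representation $\pi$ at an unramified $v$, and $\sim$ for conjugacy in $\mathrm{GL}_n(\C)$. We say that $\pi$ \emph{matches} $\rho$ if $A_v(\pi)\sim\rho(\Fr_v)$ for almost all $v$, that is, for all but finitely many. An isobaric representation is determined by almost all of its Satake classes \cite{JS}. A subscript $F'$ denotes restriction, or base change, to an extension $F'$ of $F$.

The letter $\Lambda$ denotes a complete $L$-function, including the power of the conductor, and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

\medskip

\noindent{\bf Theorem 1.1} (\cite{JPSS2}, \cite{JS}, \cite{Sh}, \cite{MW}, \cite{GS}) \, {\it Let $\pi$ be a cusp form on $\mathrm{GL}(n)/F$, and put $\Lambda(s)=\Lambda(s,\pi\times\pi^\vee)$. Then $s(s-1)\Lambda(s)$ is entire of order $1$ and is non-zero at $s=1$. Moreover $\Lambda(s)=w\,\overline{\Lambda(1-\bar s)}$ with $|w|=1$.}

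\medskip

At an unramified $v$, the logarithm of the local factor is
$$
\sum_{j\geq1}\frac{|\tr A_v(\pi)^j|^2}{j}\,q_v^{-js}.
$$
Every finite local factor is a product of at most $n^2$ terms $(1-\alpha q_v^{-s})^{-1}$, and the archimedean part is a product of $n^2[F:\Q]$ terms $\Gamma_\R(s+\mu)$. If $\pi$ is tempered at every place, then always $|\alpha|\leq 1$ and $\Re\mu\geq0$. The local factors of an Artin representation of dimension $n^2$ have this same shape, with the same bounds.

\medskip

\noindent{\bf Theorem 1.2} (Arthur--Clozel \cite[Chapter 3]{AC}) \, {\it Let $F'/F$ be cyclic of prime degree $p$, and let $\delta$ be a non-trivial character of $\Gal(F'/F)$, viewed as an idele class character.

{\rm (a)} A cusp form $\pi$ over $F$ has a base change $\pi_{F'}$, which is either cuspidal or an isobaric sum of $p$ cusp forms of equal rank. At every place, its local parameter is the restriction of that of $\pi$.

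{\rm (b)} A $\Gal(F'/F)$-invariant cusp form over $F'$ is the base change of a cusp form $\pi$ over $F$, and its other cuspidal descents are the twists $\pi\otimes\delta^i$.

{\rm (c)} If an Artin representation $\theta$ of $F'$ is matched by a cusp form, then $\Ind_{F'}^F\theta$ is automorphic. If it is irreducible, it is matched by a cusp form.}

\medskip

For the last assertion of (a) at the ramified places, see also \cite[Lemma VII.2.6]{HT}.

\medskip

\noindent{\bf Theorem 1.3} (Brauer, Aramata; see \cite{St}) \, {\it Let $L/F$ be Galois and $\theta$ a representation of $\Gal(L/F)$. Then $\Lambda(s,\theta)$ is a quotient of entire functions of order at most $1$, and $\Lambda(s,\theta)=w\,\overline{\Lambda(1-\bar s,\theta)}$ with $|w|=1$. The order of its pole at $s=1$ is the multiplicity of the trivial representation in $\theta$. If $L$ satisfies {\rm (Z)}, then $L(s,\theta)$ has neither a zero nor a pole in the interval $(1/2,1)$.}

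\medskip

For the last assertion, write $L(s,\theta)$ as a product of integral powers of Hecke $L$-functions belonging to abelian extensions inside $L$. A zero of any of these in $(1/2,1)$ is a zero of the zeta function of a subfield of $L$, and so a zero of $\zeta_L$ by the Aramata--Brauer theorem.

\bigskip

\section{A One-sided Comparison}

\noindent{\bf Proposition 2.1} \, {\it Let $L/F$ be a Galois extension with $L$ satisfying {\rm (Z)}, and let $\rho$ be an irreducible representation of $\Gal(L/F)$ of dimension $n$. Let $\pi$ be a cusp form on $\mathrm{GL}(n)/F$ which is tempered at every place. Suppose that for almost all $v$,
$$
|\tr A_v(\pi)^j|\ \geq\ |\tr\rho(\Fr_v)^j| \qquad \text{for all } j\geq1. \leqno(2.2)
$$
Then for almost all $v$, equality holds in {\rm (2.2)} for all $j\geq1$.}

\medskip

The end of the proof plays the integrality of the orders of zeros against a mean square estimate. It is in the spirit of the strong multiplicity one theorems for the Selberg class, such as \cite{So}.

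\medskip

{\it Proof}. \, Let $T$ consist of the archimedean places and all the places above a finite set of rational primes, chosen so that outside $T$ both $\pi$ and $\rho$ are unramified and (2.2) holds. Omitting the Euler factors in $T$, put
$$
R(s)=\frac{L^T(s,\pi\times\pi^\vee)}{L^T(s,\rho\otimes\rho^\vee)},\qquad
d(v,j)=|\tr A_v(\pi)^j|^2-|\tr\rho(\Fr_v)^j|^2 .
$$
Then $0\leq d(v,j)\leq n^2$, and for $\Re s>1$,
$$
\log R(s)=\sum_{v\notin T}\sum_{j\geq1}\frac{d(v,j)}{j}\,q_v^{-js}. \leqno(2.3)
$$
So $R$ is a Dirichlet series whose coefficients are non-negative and at least as large as those of (2.3). The two simple poles at $s=1$ cancel. By Theorems 1.1 and 1.3, $R$ is therefore holomorphic at every real $s>1/2$. By Landau's theorem its Dirichlet series converges for $\Re s>1/2$, and hence so does (2.3). Thus $R$ has no zeros or poles in that half-plane.

Now let $Q(s)=\Lambda(s,\pi\times\pi^\vee)/\Lambda(s,\rho\otimes\rho^\vee)$. The local factors at $T$ have no zeros or poles in $\Re s>0$. By the functional equation, all the zeros and poles of $Q$ lie on the line $\Re s=1/2$. For $\gamma\in\R$, let $m(\gamma)\in\Z$ be the order of the pole of $Q$ at $1/2+i\gamma$, a zero being counted negatively. For $\Re s>1/2$, write
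$$
-\frac{Q'}{Q}(s)=H(s)+\sum_{N\geq2}b(N)N^{-s}, \leqno(2.4)
$$
where $H$ comes from the conductors and the gamma factors. The series converges absolutely, and $b(N)=O(\log N)$. Consequently
$$
\sum_{N\geq 2}|b(N)|^2/N<\infty. \leqno(2.5)
$$
If $N$ is prime to $T$, then
$$
b(N)=\sum_{q_v^j=N}d(v,j)\log q_v\ \geq0, \leqno(2.6)
$$
while the remaining terms of (2.4) converge absolutely for $\Re s>0$. The numerator and denominator of $Q$ have equally many gamma factors. By Stirling's formula there is thus a constant $\kappa$ such that, for each fixed $\varepsilon>0$, we have $\Re H(1/2+\varepsilon+it)\to\kappa$ as $|t|\to\infty$.

By (2.6), it suffices to show that every $b(N)$ is zero. We first bound the density of the zeros and poles.

\medskip

\noindent{\bf Lemma 2.7} \, {\it The sums $\sum_{t\leq\gamma\leq t+1}|m(\gamma)|$ are bounded uniformly in $t\in\R$.}

\medskip

{\it Proof of Lemma 2.7}. \, By (2.4),
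$$
m(\gamma)=\lim_{\varepsilon\to0^+}\ \varepsilon\sum_{N\text{ prime to }T}b(N)N^{-1/2-\varepsilon-i\gamma}.
$$
In view of (2.6), the function $m$ is positive definite on the abstract group $\R$. So there are vectors $u_\gamma$ in a Hilbert space with $\langle u_\gamma,u_{\gamma'}\rangle=m(\gamma-\gamma')$. As $Q$ is meromorphic, there is an $\eta>0$ such that $m(\gamma)=0$ for $0<|\gamma|\leq\eta$. When $\gamma$ runs over an interval $I$ of length $\eta$, the $u_\gamma$ are therefore pairwise orthogonal, each of squared length $m(0)$. Bessel's inequality, applied to $u_0$, gives $\sum_{\gamma\in I}m(\gamma)^2\leq m(0)^2$. Since $m$ is integer valued, $|m|\leq m^2$, and the Lemma follows. \qed

\medskip

Take real parts in the logarithmic derivative of the Hadamard product of $Q$. The constant term disappears, because the functional equation makes $\Re(Q'/Q)$ vanish on the critical line. With the Poisson kernel $P_\varepsilon(t)=\frac1\pi\frac{\varepsilon}{\varepsilon^2+t^2}$, we get
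$$
-\Re\frac{Q'}{Q}\Big(\frac12+\varepsilon+it\Big)=\pi\sum_\gamma m(\gamma)P_\varepsilon(t-\gamma). \leqno(2.8)
$$

For $0<h\leq1$, put
$$
f_h(t)=\sum_{t<\gamma\leq t+h}m(\gamma),\qquad I_h(N)=\int_0^hN^{-iu}\,du .
$$
Integrating (2.8) over $[t,t+h]$ and using (2.4), we find that as $|t|\to\infty$,
$$
\pi\,(P_\varepsilon*f_h)(t)=\kappa h+\Re\sum_{N\geq2}\frac{b(N)I_h(N)}{N^{1/2+\varepsilon}}\,N^{-it}+o(1). \leqno(2.9)
$$

Write $\mathcal M(\phi)=\limsup_{X\to\infty}\frac1{2X}\int_{-X}^X\phi(t)\,dt$. The series in (2.9) converges absolutely, and $|I_h(N)|\leq h$. So Parseval's formula and (2.5) give
$$
\mathcal M(|P_\varepsilon*f_h|^2)\leq Ch^2, \leqno(2.10)
$$
with $C$ independent of $\varepsilon$ and $h$.

By Lemma 2.7, $f_h$ is bounded and has uniformly bounded variation on intervals of length $1$. Hence, uniformly for $X\geq1$,
$$
\frac1{2X}\int_{-X}^X|f_h(t-x)-f_h(t)|^2\,dt=O(\min(|x|,1)).
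$$
Integrating this against the probability measure $P_\varepsilon(x)\,dx$, we see that $\mathcal M(|P_\varepsilon*f_h-f_h|^2)\to0$ as $\varepsilon\to0$. So (2.10) implies $\mathcal M(f_h^2)\leq Ch^2$. Since $f_h$ is bounded and takes integer values,
$$
\mathcal M(|P_1*f_h|)\leq\mathcal M(|f_h|)\leq\mathcal M(f_h^2)\leq Ch^2 . \leqno(2.11)
$$

Finally, fix $N\geq2$. Take $\varepsilon=1$ in (2.9), multiply by $N^{it}$, and average over $t$. By (2.11),
$$
\tfrac12\,|b(N)|\,N^{-3/2}\,|I_h(N)|\leq\pi Ch^2 .
$$
As $h\to0$ we have $I_h(N)/h\to1$. Thus $b(N)=0$, and Proposition 2.1 is proved. \qed

\bigskip

\section{Signed Permutation Matrices}

In sections 3 to 6, $L/k$ is as in Theorem A, $n$ is an odd prime, and $\rho$ is an irreducible self-dual representation of $\Gal(L/k)$ of dimension $n$. As $n$ is odd, the invariant bilinear form is symmetric. Twisting $\rho$ by the character $\det\rho$, which has order at most $2$, does not affect automorphy. So we may assume that the image $G$ of $\rho$ lies in $\mathrm{SO}_n(\C)$. The following description of $G$ is standard.

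\medskip

\noindent{\bf Lemma 3.1} \, {\it In a suitable orthonormal basis, $G$ consists of signed permutation matrices, and its diagonal subgroup $B$ acts on the $n$ axes by distinct characters. The permutation group $G/B$ is a group of affine maps $x\mapsto ax+b$ of $\Z/n$ which contains the translations.}

\medskip

{\it Proof}. \, Being solvable, $G$ has a non-trivial abelian normal subgroup $B_0$. The only scalar in $\mathrm{SO}_n(\C)$ is $1$, so $B_0$ does not act isotypically. Since $n$ is prime, Clifford's theorem shows that $B_0$ acts by $n$ distinct characters, which $G$ permutes transitively. This set of characters is stable under inversion and has odd cardinality. So one of them, and hence each of them, is its own inverse.

The eigenlines of $B_0$ are therefore pairwise orthogonal, and in particular non-isotropic. Unit vectors on these lines form the required basis. The last assertion is Galois' theorem on solvable transitive groups of prime degree. \qed

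\medskip

Let $G_1\subset G$ be the inverse image of the translations, and let $E\subset L$ be the corresponding field. Then $E/k$ is cyclic, and
$$
e:=[E:k]\ \text{ divides }\ n-1 . \leqno(3.2)
$$
The restriction $\rho_E$ is irreducible. It is induced from a character of $B$, which is normal of index $n$ in $G_1$. So class field theory and Theorem 1.2(c) give
$$
\rho_E\ \text{ is matched by a cusp form on }\ \mathrm{GL}(n)/E . \leqno(3.3)
$$

For $g\in G$, let $f(g)$ be the order of $g$ in $G/G_1$. If $f=f(g)>1$, then the affine map attached to $g$ has one fixed point and $(n-1)/f$ cycles of length $f$. Hence there are signs $c_i=\pm1$ such that
$$
\det(X-g)=(X-c_0)\prod_{i=1}^{(n-1)/f}(X^f-c_i),\qquad \tr g=c_0=\pm1 . \leqno(3.4)
$$

\bigskip

\section{Descent with Trivial Central Character}

Let $g\in G$ and let $p$ be a prime. We call a semisimple matrix $A\in\mathrm{GL}_n(\C)$ a \emph{$p$-candidate for $g$} if
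$$
A^p\sim g^p,\qquad A\sim A^{-1},\qquad \det A=1 . \leqno(4.1)
$$
The matrix $g$ is itself such a candidate. If $A$ is a $p$-candidate for $g$, then $A^j$ is a $p$-candidate for $g^j$.

\medskip

\noindent{\bf Lemma 4.2} \, {\it Let $k\subset F\subset F'\subset E$ with $[F':F]=p$ prime, and suppose that $\rho_{F'}$ is matched by a cusp form $\Pi$. Then there is exactly one cusp form $\pi$ over $F$ with trivial central character such that $\pi_{F'}\simeq\Pi$. It is tempered at every place. For almost all $v$, we have $A_v(\pi)\sim\rho(\Fr_v)$ if $v$ splits in $F'$, and $A_v(\pi)$ is a $p$-candidate for $\rho(\Fr_v)$ if $v$ is inert.}

\medskip

{\it Proof}. \, Since $\Pi$ matches $\rho_{F'}$, it is $\Gal(F'/F)$-invariant and self-dual, and its central character is trivial. By Theorem 1.2(b) it has a cuspidal descent, whose central character must be a power of $\delta$. Twisting the descent by $\delta^i$ multiplies its central character by $\delta^{ni}$, and $p\nmid n$ by (3.2). This gives the existence and uniqueness of $\pi$. By uniqueness, $\pi\simeq\pi^\vee$. The assertions about $A_v(\pi)$ now follow from Theorem 1.2(a).

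Base change $\pi$ to $L$, through $F'$, in cyclic steps of prime degree. Almost all the Satake classes of $\pi_L$ are trivial, so $\pi_L$ is the isobaric sum of $n$ trivial characters. By Theorem 1.2(a), every local parameter of $\pi$ becomes trivial over a finite extension. It thus has finite image, and $\pi$ is everywhere tempered. \qed

\bigskip

\section{Traces at the Inert Primes}

\noindent{\bf Proposition 5.1} \, {\it Let $g\in G$, and let $A$ be a $p$-candidate for $g$. Suppose that one of the following holds:

{\rm (a)} $p=2$ and $f(g)=2$;

{\rm (b)} $p=3$ and $f(g)=3$;

{\rm (c)} $p=2$, $n=5$ and $f(g)=4$;

{\rm (d)} $p=2$, $n=7$ and $f(g)=6$.

\noindent Then $|\tr A|\geq1$. If moreover $|\tr A^j|=|\tr g^j|$ for all $j\geq 1$, then $A\sim g$.}

\medskip

By (4.1), the eigenvalue $-1$ of $A$ has even multiplicity. So the eigenvalues of $A$ can be listed as $1,a_1^{\pm1},\dots,a_r^{\pm1}$, where $n=2r+1$. We denote this class by $[a_1,\dots,a_r]$.

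\medskip

{\bf Proof in case (a)}

\medskip

By (3.4) we have $g^4=1$, so the eigenvalues of $A$ are fourth roots of unity. The eigenvalues $i$ and $-i$ occur equally often. The number $t$ of real eigenvalues is therefore odd, and it is the same for $A$ as for $g$. If $-1$ has multiplicity $2u$, then $\tr A=t-4u$. This is odd, so $|\tr A|\geq1$.

There is at most one $u$ with $|t-4u|=1$, and $u$ determines the class of $A$. Since $|\tr g|=1$, the condition $|\tr A|=1$ forces $A\sim g$. \qed

\medskip

{\bf Proof in case (b)}

\medskip

By (3.4), $g^3$ has eigenvalues $1$ and $-1$, say with multiplicities $t_+$ and $t_-$. So $A\sim A_+\oplus(-A_-)$, where $A_\pm$ has size $t_\pm$ and satisfies $A_\pm^3=1$ and $A_\pm\sim A_\pm^{-1}$. The trace $u_\pm$ of $A_\pm$ is an integer congruent to $t_\pm$ modulo $3$, and it determines the class of $A_\pm$. We have
$$
\tr A=u_+-u_-,\qquad \tr A^2=u_++u_- .
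$$
For $g$ itself, (3.4) shows that $(u_+,u_-)$ is $(1,0)$ or $(0,1)$. The pair attached to $A$ is congruent modulo $3$ to the pair attached to $g$. So $\tr A$ is a non-zero integer.

If $|\tr A|=|\tr A^2|=1$, then $(u_+,u_-)$ is $(\pm1,0)$ or $(0,\pm1)$. These four pairs are distinct modulo $3$, whence $A\sim g$. \qed

\medskip

{\bf Proof in case (c)}

\medskip

The characteristic polynomial of $g$ is $(X-c_0)(X^4-c_1)$, and $\det g=1$ gives $c_0=-c_1$.

If $c_1=1$, then $g\sim[-1,i]$. The only other candidate is $[1,i]$, which has trace $3$.

If $c_1=-1$, then $g\sim[\zeta,-\zeta]$ with $\zeta=e^{2\pi i/8}$. The other candidates are $[\zeta,\zeta]$ and $[-\zeta,-\zeta]$, which have traces $1\pm2\sqrt2$.

So every candidate not conjugate to $g$ has $|\tr A|>1$. \qed

\medskip

{\bf Proof in case (d)}

\medskip

The characteristic polynomial of $g$ is $(X-c_0)(X^6-c_1)$, and again $c_0=-c_1$.

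If $c_1=-1$, then $g\sim[i,\zeta,-\zeta]$ with $\zeta=e^{2\pi i/12}$. The other candidates are $[i,\zeta,\zeta]$ and $[i,-\zeta,-\zeta]$. Their traces $1\pm2\sqrt3$ have absolute value greater than $1$.

If $c_1=1$, then $g\sim[-1,\omega,-\omega]$ with $\omega=e^{2\pi i/3}$. The candidates are the classes $[s_1,s_2\omega,s_3\omega]$ with $s_i=\pm1$, and
$$
\tr A=1+2s_1-s_2-s_3,\qquad \tr A^3=1+2(s_1+s_2+s_3).
$$
The first trace is odd, so $|\tr A|\geq1$. Now suppose that both traces have absolute value $1$. The second formula shows that exactly two of the $s_i$ are $-1$. The choice $(1,-1,-1)$ gives $\tr A=5$. So $s_1=-1$ and $s_2=-s_3$, which means that $A\sim g$. \qed

\medskip

Some restriction on $n$ or $f(g)$ is needed. For $n=11$, $p=f(g)=5$ and $g^5=1$, the class $[\zeta,\zeta,\zeta,\zeta^2,\zeta^2]$ with $\zeta=e^{2\pi i/5}$ is a candidate, and its trace $(\sqrt5-3)/2$ has absolute value less than $1$.

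\bigskip

\section{Descent from $E$ to $k$}

By (3.2), we have $e\in\{1,2,4\}$ when $n=5$, and $e\in\{1,2,3,6\}$ when $n=7$. So Theorem A is contained in the following result.

\medskip

\noindent{\bf Proposition 6.1} \, {\it Suppose that $e\leq3$, or that $(n,e)$ is $(5,4)$ or $(7,6)$. Then $\rho$ is matched by a cusp form on $\mathrm{GL}(n)/k$.}

\medskip

{\it Proof}. \, For $e=1$ this is (3.3). If $e$ is $2$ or $3$, we descend from $E$ to $k$ in one step. If $e$ is $4$ or $6$, we pass through the quadratic extension $k_2$ of $k$ inside $E$. For each step $F'/F$, the table gives its degree $p$, and the values of $f(g)$ on the elements $g\in G$ which fix $F$ but not $F'$.
$$
\begin{array}{c|c|c|c}
e & F'/F & p & f(g)\\ \hline
2 & E/k & 2 & 2\\
3 & E/k & 3 & 3\\
4 & E/k_2 & 2 & 2\\
4 & k_2/k & 2 & 4\\
6 & E/k_2 & 3 & 3\\
6 & k_2/k & 2 & 2\text{ or }6
\end{array}
$$
Proposition 5.1 applies to all of these elements. In view of (3.3), it is enough to show at each step that if $\rho_{F'}$ is matched by a cusp form, then so is $\rho_F$.

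Let $\pi$ be the cusp form given by Lemma 4.2. We check (2.2) for $\pi$ and the irreducible representation $\rho_F$. Discarding finitely many primes, put $A=A_v(\pi)$ and $g=\rho(\Fr_v)$. If $v$ splits in $F'$, or if $p$ divides $j$, then $A^j\sim g^j$. Otherwise $g^j$ does not fix $F'$, and $A^j$ is a $p$-candidate for $g^j$. Then Proposition 5.1 and (3.4) give
$$
|\tr A^j|\geq1=|\tr g^j| .
$$

So Proposition 2.1 applies, and for almost all $v$ we have $|\tr A^j|=|\tr g^j|$ for every $j$. At the inert primes, the second part of Proposition 5.1 now yields $A\sim g$. At the split primes this was already known. Thus $\pi$ matches $\rho_F$. \qed

\bigskip

\section{The Corollaries}

{\bf Proof of Corollary B}

\medskip

It suffices to treat each irreducible constituent $\theta$ of the given orthogonal representation. If $\dim\theta\leq3$, then $\theta$ is matched by a cusp form, by class field theory, \cite{La}, \cite{Tu} and \cite{Wa}.

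A constituent which is not orthogonal occurs together with a second constituent isomorphic to its dual, and so has dimension at most $3$. We may thus assume that $\theta$ is orthogonal. Dimension $4$ is covered by Ramakrishnan's theorem \cite{Ra} that solvable representations into $\mathrm{GO}_4(\C)$ are automorphic. Dimensions $5$ and $7$ are covered by Theorem A.

There remains a constituent of dimension $6$ in the case of $G_2$. The image then preserves a non-isotropic line, so a subgroup of index at most $2$ fixes a unit vector. The stabilizer of a unit vector in $G_2(\C)$ is $\mathrm{SL}_3(\C)$, which acts on the orthogonal complement by the standard representation plus its dual. Hence $\theta$ is induced from a solvable three-dimensional representation over a quadratic extension of $k$. We conclude by \cite{Wa} and Theorem 1.2(c). \qed

\medskip

{\bf Proof of Corollary C}

\medskip

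Put $n=[K:k]$. The image $G$ of $\Ind_K^k\chi$ is a solvable transitive group of signed permutation matrices. Let $B$ be its diagonal subgroup. Since $n$ is prime, the characters by which $B$ acts on the axes are either all distinct or all equal.

In the first case $\Ind_K^k\chi$ is irreducible and self-dual, and Theorem A applies. In the second case $B$ is central. The inverse image $G_1$ of the translations is then abelian, and $G/G_1$ is cyclic. So every irreducible representation of $G$ is induced from a character of a subgroup containing $G_1$. Repeated use of Theorem 1.2(c) shows that it is automorphic. \qed

\medskip

{\bf Proof of Corollary D}

\medskip

Put $\rho=\bar\sigma$ and keep the notation of section 3. If $\nu$ is the similitude character of $\sigma$, then $\Lambda^2\sigma=\nu\oplus(\nu\otimes\rho)$. As $\rho_E$ is irreducible, so is $\sigma_E$. The even sign changes form an irreducible module for the group of order $5$, so $B$ consists of all of them, and $G_1\simeq(\Z/2)^4\rtimes\Z/5$.

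We use two results. Martin \cite{Ma} proved that an irreducible representation into $\mathrm{GSp}_4(\C)$ with this projective image is matched by a cusp form. Let $\Sigma_0$ be the one which matches $\sigma_E$. Kim \cite{Ki} proved that for a cusp form $\Sigma$ on $\mathrm{GL}(4)$, there is an isobaric sum $\Lambda^2\Sigma$ of cusp forms whose Satake classes are almost everywhere $\Lambda^2A_v(\Sigma)$.

\medskip

\noindent{\bf Lemma 7.1} \, {\it Let $k\subset F\subset E$, and let $\Sigma$ be a cusp form on $\mathrm{GL}(4)/F$ with $\Sigma_E\simeq\Sigma_0$. Then for almost all $v$, the class $A_v(\Sigma)$ is a scalar multiple of that of $\sigma(\Fr_v)$.}

\medskip

{\it Proof of Lemma 7.1}. \, Let $\pi$ be the cusp form matching $\rho_F$, which exists by Theorem A. The base change of $\Lambda^2\Sigma$ to $E$ is $\nu_E\boxplus(\nu_E\otimes\pi_E)$. By Theorem 1.2(a), it follows that
$$
\Lambda^2\Sigma\simeq\mu\boxplus(\mu\otimes\pi'),
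$$
where $\mu$ is a character with $\mu_E=\nu_E$, and $\pi'$ is a cusp form on $\mathrm{GL}(5)/F$ with $\pi'_E\simeq\pi_E$.

Let $\omega_\Sigma$ be the central character of $\Sigma$. The relation $\Lambda^2\Sigma\simeq(\Lambda^2\Sigma)^\vee\otimes\omega_\Sigma$ gives $\omega_\Sigma=\mu^2$. The central character of $\Lambda^2\Sigma$ is $\omega_\Sigma^3=\mu^6$, so that of $\pi'$ is trivial. The uniqueness in Lemma 4.2, applied at each quadratic step of $E/F$, now shows that $\pi'\simeq\pi$.

Divide $A_v(\Sigma)$ by a square root of the value of $\mu$ at $v$. The resulting matrix has determinant $1$, and two of its eigenvalues have product $1$. So it is conjugate to a diagonal element of $\mathrm{Sp}_4(\C)$. The image of this element in $\mathrm{SO}_5(\C)$ has the same eigenvalues as $\rho(\Fr_v)$, and is therefore conjugate to it in $\mathrm{SO}_5(\C)$. The Lemma follows. \qed

\medskip

It remains to descend $\Sigma_0$ to $k$. It is $\Gal(E/k)$-invariant, so Theorem 1.2(b) does this when $e\leq2$.

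Let $e=4$, and let $\Sigma$ be a descent of $\Sigma_0$ to $k_2$. Write $\tau$ for the generator of $\Gal(k_2/k)$ and $\delta$ for the quadratic character of $E/k_2$. Then $\Sigma^\tau$ is another descent of $\Sigma_0$, so it is isomorphic to $\Sigma$ or to $\Sigma\otimes\delta$. We rule out the second possibility.

Since $B$ contains all the even sign changes, there is a $g\in G$ with $f(g)=4$ and characteristic polynomial $(X-1)(X^4+1)$. By the Tchebotarev density theorem, there are infinitely many primes $v$ of $k$ with Frobenius $g$. For such a $v$, the prime $w$ of $k_2$ above it is fixed by $\tau$ and is inert in $E$. So $\Sigma^\tau\simeq\Sigma\otimes\delta$ would give $A_w(\Sigma)\sim-A_w(\Sigma)$, and hence $\tr A_w(\Sigma)=0$.

On the other hand, $\rho(\Fr_w)\sim g^2\sim[i,i]$. Its two lifts to $\mathrm{Sp}_4(\C)$ have eigenvalues $\pm(1,1,i,-i)$, and so have non-zero trace. This contradicts Lemma 7.1.

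Thus $\Sigma^\tau\simeq\Sigma$, and $\Sigma$ descends to $k$. Lemma 7.1, with $F=k$, gives Corollary D. \qed

\end{document}
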